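\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HS}{H_{\mathrm S}}
\newcommand{\HP}{H_{\mathrm P}}
\newcommand{\HD}{H_{\mathrm D}}
\newcommand{\Gin}{G^{\mathrm{in}}}
\newcommand{\Gout}{G^{\mathrm{out}}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{Hypothesis}

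\title[Magnetic localization in three dimensions]{Dynamical localization in three dimensions by magnetic fields vanishing at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study purely magnetic Schr\"odinger, Pauli and Dirac operators in $\R^3$. We construct smooth fields $B$ tending to zero, with $|x||B(x)|$ growing as slowly as one wishes, for which all three operators have dense pure point spectrum and are dynamically localized at every energy. This decay is optimal. At the borderline rate $1/|x|$ we obtain localization at low energies and absolutely continuous spectrum at high energies. Thus the planar phenomenon of Miller and Simon also occurs in space.
\end{abstract}

\maketitle

\section{Introduction}

A charged particle in a plane can be held forever in a bounded region by a magnetic field which dies out at infinity. A radial field that behaves like $|x|^{-\alpha}$, with $0<\alpha<1$, will do. The quantum version of this effect was discovered by Miller and Simon in 1980 \cite{MS}, and it has become the standard example of localization without a confining potential. In space the prospects look much worse: the Lorentz force does not resist motion along the field lines, and a weak field creates no energy barrier. We show that the effect nevertheless occurs in three dimensions, for non-relativistic and for relativistic particles, and down to the same critical rate of decay. We first fix the notation and review what is known.

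Let $A\in C^\infty(\R^3,\R^3)$ be a vector potential whose field $B=\curl A$ is bounded. Write $p_A=-i\nabla-A$ and $W_A=\sigma\cdot p_A$, where $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. The Schr\"odinger, Pauli and Dirac operators are
\begin{equation}
\HS=p_A^2,\qquad \HP=W_A^2=p_A^2-\sigma\cdot B,\qquad
\HD=\begin{pmatrix}M&W_A\\W_A&-M\end{pmatrix},
\end{equation}
where $M\ge0$ is the mass. We let the first two act in $L^2(\R^3,\C^2)$, so that $\HS$ is a double copy of the scalar operator, and the third in $L^2(\R^3,\C^4)$. They are essentially self-adjoint on smooth functions of compact support \cite{CFKS,Th}, and
\begin{equation}\label{square}
\HD^2=(\HP+M^2)\oplus(\HP+M^2).
\end{equation}
Throughout, $H$ stands for either $\HS$ or $\HP$. The spectral projection of a self-adjoint operator $T$ onto a set $I$ is $P_I(T)$, and $P_I:=P_I(H)$.

In the plane, for radial fields decaying like $|x|^{-\alpha}$, there are three regimes \cite{MS}, \cite[Chapter 6]{CFKS}. The spectrum of the Schr\"odinger operator is dense pure point if $0<\alpha<1$. It is absolutely continuous if $\alpha>1$. For $\alpha=1$ it is pure point at low and absolutely continuous at high energies. The Dirac case is treated in \cite[Chapter 7]{Th}. Dense point spectrum does not by itself prevent spreading. The step to dynamical localization was taken by Barbaroux, Mehringer, Stockmeyer and Taarabt \cite{BMST}, for planar Dirac operators and for states with some regularity in the angle. C\'ardenas, Hundertmark, Stockmeyer and Vugalter \cite{CHSV} later bounded the spreading in the plane under perturbations that break the symmetry. These works start from the fact that each fibre of fixed angular momentum has discrete spectrum.

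That fact has no counterpart in $\R^3$. If $B$ is invariant under the rotations about an axis and tends to zero, then large balls centred far out on the axis are almost free of field, and every fibre of $H$ has essential spectrum $[0,\infty)$. Fields of constant direction leave one degree of freedom free; see \cite{RT} for the Dirac operator. Nor can one enclose the particle by field lines running on a sphere without leaving holes, since a tangent field on a sphere has a zero. The magnetic bottles of \cite{AHS} do confine in $\R^3$, but they need $|B|\to\infty$. They rely on the zero-point energy, which is cancelled by the spin for $\HP$ and $\HD$; compare \cite{HNW}. Decaying fields can produce zero modes of $\HP$ \cite{LY}, but this concerns a single energy.

In the opposite direction, $\HS$ has no positive eigenvalues if $|x||B(x)|\to0$ \cite{IU}. More generally, in dimension three as in dimension two,
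\begin{equation}\label{noev}
\limsup_{|x|\to\infty}|x||B(x)|\le b<\infty
\quad\Longrightarrow\quad \text{$H$ has no eigenvalue above $Cb^2$},
\end{equation}
with an absolute constant $C$; see \cite{AHK} for $\HS$ and \cite{HK} for $\HP$. In the plane the examples of Miller and Simon show that localization sets in where \eqref{noev} ceases to apply. This leaves the question whether a field vanishing at infinity can localize a particle in $\R^3$ at all, and if so, how fast it may decay. We know of no earlier example of such a field for which any of the three operators has an interval of pure point spectrum. Our answer is that every rate of decay not excluded by \eqref{noev} is possible.

The data of the construction are an arbitrary potential in a bounded region and an envelope for the field.

\begin{hypothesis}\label{H1}
$A^\circ\in C_0^\infty(\R^3,\R^3)$. The function $b:[0,\infty)\to(0,\infty)$ is non-decreasing, and $b(r)/r\to0$ as $r\to\infty$.
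\end{hypothesis}

\begin{theorem}\label{main}
There are absolute constants $c_0\in(0,1)$ and $K>1$ with the following property. If $A^\circ$ and $b$ satisfy Hypothesis \ref{H1}, then there exist $r_0>0$ and $A\in C^\infty(\R^3,\R^3)$ with
\begin{equation}\label{decay}
|\curl(A-A^\circ)(x)|\le\frac{b(|x|)}{1+|x|},\qquad x\in\R^3,
\end{equation}
such that both for $H=\HS$ and for $H=\HP$ we have $\spec H=[0,\infty)$ and
\begin{equation}\label{mainest}
\norm{\id_{\{|x|\ge Kr\}}\,F\,P_{[0,\,c_0b(r)^2]}\,\id_{\{|x|\le r\}}}\le \e^{-c_0\,r\,b(r)},\qquad r\ge r_0,
\end{equation}
for every operator $F$ with $\norm F\le1$ that commutes with the spectral projections of $H$.
\end{theorem}

In the next two corollaries $A$ is the potential constructed in the proof of the theorem.

\begin{corollary}\label{corloc}
Assume that $b(r)\to\infty$, and let $T$ be $\HS$, $\HP$ or $\HD$.
\begin{enumerate}
\item[(i)] $T$ has pure point spectrum. Its eigenvalues are dense in $[0,\infty)$ if $T=\HS,\HP$, and in $\R\setminus(-M,M)$ if $T=\HD$. Each eigenfunction $u$ satisfies $\|\id_{\{|x|\ge Kr\}}u\|\le C_u\e^{-c_0rb(r)}$ for large $r$.
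\item[(ii)] For every bounded interval $I$ and every $\kappa>0$ there is $C>0$ such that, for all $\psi$,
\begin{equation}\label{dl}
\sup_{t\in\R}\norm{|x|^{\kappa/2}\e^{-itT}P_I(T)\psi}\le C\norm{(1+|x|)^{\kappa/2}\psi}.
\end{equation}
\item[(iii)] If $b(r)=\epsilon(1+r)^{1-\alpha}$ with $\epsilon>0$ and $0<\alpha<1$, then no energy cut-off is needed: $\sup_{t}\||x|^{\kappa/2}\e^{-itT}\psi\|<\infty$ for every $\kappa>0$ and every Schwartz function $\psi$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{corcrit}
Assume that $b$ is constant and $A^\circ=0$. Then $H$ has dense pure point spectrum in $[0,c_0b^2]$, and \eqref{dl} holds for $T=H$ and $I=[0,c_0b^2]$. In $(b^2,\infty)$ the spectrum of $H$ is purely absolutely continuous.
\end{corollary}

Together with \eqref{noev}, Corollary \ref{corloc} says that the bound $|B(x)|\le b(|x|)/(1+|x|)$ is compatible with pure point spectrum at all energies if and only if $b$ is unbounded. Observe that \eqref{dl} asks for no regularity of $\psi$, and that it covers the massless Dirac operator at energy zero.

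Our fields are specially designed, but they have a consequence for typical ones. For $0<\alpha<1$ let $X_\alpha$ be the completion of $C_0^\infty(\R^3,\R^3)$ in the norm
\[
\sup_x\big((1+|x|)^{\alpha-1}|A(x)|+(1+|x|)^{\alpha}|\nabla A(x)|\big).
\]

\begin{corollary}\label{corgen}
For all $A$ in a dense $G_\delta$ subset of $X_\alpha$, the spectra of $\HS$ and $\HP$ equal $[0,\infty)$ and are purely singular continuous in $(0,\infty)$.
\end{corollary}

In particular, the pure point spectrum of Corollary \ref{corloc} cannot be stable under all small perturbations in $X_\alpha$. We also note that, unlike \cite{MS}, we do not locate an exact mobility edge in the critical case: Corollary \ref{corcrit} says nothing about $(c_0b^2,b^2]$.

\section{Proof of the main result}\label{sec:proof}

We begin with an outline. In \cite{BMST} the product of the radial half-line with the set of angular momenta is cut in two by a function whose transition region depends on the angular momentum and lies where the motion is classically forbidden. An Agmon estimate gives exponential smallness there, and this outweighs a polynomial bound on the number of eigenvalues. We use this idea locally, giving up any global symmetry.

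Our field is supported in a sequence of toroidal shells. Each of them encloses the previous ones and has its own axis of symmetry, and the axes recede to infinity. Within a shell the angular momentum about its axis is conserved, and each of its values is forbidden in one of two layers. Cutting every channel in its own forbidden layer, we obtain an operator $\Pi_j$ that separates the inside of the $j$th shell from the outside and commutes with $H$ up to an exponentially small error (Section \ref{sec:agmon}). Transport is then possible only by resonant tunnelling. We exclude it by adjusting the sizes of the shells, using an eigenvalue count and a Hardy inequality for $W_A$ that is uniform in the strength of the field (Section \ref{sec:ev}).

Several ingredients have earlier sources. Confinement to a torus by conservation of the canonical angular momentum is classical in plasma physics. Sequences of barriers were used to exclude absolutely continuous spectrum in \cite{SS} and to prove localization in \cite{St}. There the energy lies in a spectral gap of the barrier, whereas our shells have no gap except channel by channel. The principle that two separated regions are not resonant at the same energy is taken from multiscale analysis \cite{DK}.

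We turn to the details. Let $(\varrho,\theta,x_3)$ be cylindrical coordinates about the axis $\{x_1=6,\ x_2=0\}$, and put
\begin{equation}\label{coord}
z=\varrho+ix_3,\qquad \zeta=\frac{z-6}{z+6},\qquad \tau=10\,|\zeta|.
\end{equation}
For $0<t<10$ the set $\{\tau\le t\}$ is a compact solid torus of revolution. It avoids the axis, and its core circle $\{z=6\}$ passes through the origin. Since $|z-6|\le|x|$, we have $\tau<1$ for $|x|\le1$. The model shell is $\T=\{1<\tau<9\}$. Fix $C_0\ge2$ such that
\begin{equation}\label{C0}
|x|<C_0\ \text{ on }\{\tau\le9\},\qquad \varrho\le C_0\ \text{ and }\ |\nabla\tau|\le C_0\ \text{ on }\T .
\end{equation}
Fix also a real $\phi\in C_0^\infty((1,6))$ with $\phi=1$ on $[2,5]$, and set
\[
a=\phi(\tau)\nabla\theta\in C_0^\infty(\T,\R^3).
\]
Two more absolute constants will be used: a ratio $\Lambda>4C_0$, chosen in the proof of Lemma \ref{count}, and a small $\delta\in(0,1)$, chosen in Remark \ref{remA}.

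\begin{definition}\label{defA}
Let $j_0\ge1$ be any integer such that $A^\circ$ is supported in $\{|x|<\Lambda^{j_0}\}$. Given $s=(s_j)_{j\ge j_0}$ with $s_j\in[1,2]$, put
\[
R_j=s_j\Lambda^j,\qquad k_j=\delta\, b(\Lambda^j),\qquad \beta_j=16C_0k_j\Lambda^j,
\]
and
\[
A=A^\circ+\sum_{j\ge j_0}A_j,\qquad A_j(x)=\beta_jR_j^{-1}a(x/R_j).
\]
We write $\tau_j(x)=\tau(x/R_j)$ and $\T_j=R_j\T$, and we abbreviate
\[
E_j=k_j^2,\qquad \varepsilon_j=\exp(-k_j\Lambda^j/C_0).
\]
\end{definition}

\begin{remark}\label{remA}\upshape
The shell $\T_j$ lies in $\{R_j<|x|<C_0R_j\}$, and $C_0R_j<\Lambda^{j+1}/2$. Hence the shells are disjoint, and $A$ vanishes on arbitrarily large balls. Weyl sequences in these balls give $\spec H=[0,\infty)$ and $\spec\HD=\R\setminus(-M,M)$. As $b$ is non-decreasing,
\begin{equation}\label{symbol}
|\partial^\gamma(A-A^\circ)(x)|\le C_\gamma\,\delta\, b(|x|)\,(1+|x|)^{-|\gamma|}
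\end{equation}
with absolute constants $C_\gamma$. We choose $\delta$ so small that \eqref{decay} holds and
\begin{equation}\label{virial}
|(1+x\cdot\nabla)(A-A^\circ)(x)|\le b(|x|).
\end{equation}
By Hypothesis \ref{H1}, $k_j$ is non-decreasing, $k_j/\Lambda^j\to0$, and $\varepsilon_{j+1}\le\varepsilon_j^\Lambda$. In particular $\varepsilon_j$ tends to zero faster than any power of $\Lambda^{-j}$.
\end{remark}

Let $\theta_j(x)=\theta(x/R_j)$, and let $J_j=-i\partial_{\theta_j}+\sigma_3/2$ be the total angular momentum about the axis of $\T_j$. Functions of $\tau_j$ commute with $J_j$.

\begin{definition}\label{defPi}
Let $\chi\in C^\infty(\R,[0,1])$ equal $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Set
\[
\Gamma_j^-=P_{(-\infty,\beta_j/2]}(J_j),\quad \Gamma_j^+=1-\Gamma_j^-,\quad
\chi_j^-=\chi(\tau_j-3),\quad \chi_j^+=\chi(\tau_j-7),
\]
and
\[
\Pi_j=\chi_j^-\Gamma_j^-+\chi_j^+\Gamma_j^+,\qquad Q_j=\Pi_{j+2}-\Pi_{j+1}.
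\]
Let $\Gin_j$ and $\Gout_j$ be the Dirichlet realizations of $H$ in
\[
\Omega_j^{\rm in}=\{|x|<C_0R_j\}\quad\text{and}\quad
\Omega_j^{\rm out}=\{R_{j+1}<|x|<C_0R_{j+2}\}.
\]
\end{definition}

\begin{remark}\label{remPi}\upshape
We have $0\le\Pi_j\le1$, and so $\norm{Q_j}\le1$. The function $\Pi_ju$ equals $u$ on $\{\tau_j<3\}\supset\{|x|\le R_j\}$ and vanishes on $\{\tau_j>8\}$. Therefore $\Pi_ju$ has compact support in $\Omega_j^{\rm in}$, $Q_ju$ has compact support in $\Omega_j^{\rm out}$, and $\Pi_j\to1$ strongly.

The projections $\Gamma_j^\pm$ commute with $\Delta$ and with cut-offs invariant under rotation about the axis, so they preserve local $H^2$ regularity. Thus $\Pi_j$ maps $\mathcal D(H)$ into $\mathcal D(H)$ and into $\mathcal D(\Gin_j)$, and the two operators agree on the image. The same holds for $Q_j$ and $\Gout_j$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
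We fix a sequence $s$ for which the conclusion of Lemma \ref{sep} holds, and take $j$ large. By Lemma \ref{agmon}, applied at $j$, $j+1$ and $j+2$, and by Remark \ref{remPi},
\begin{equation}\label{intertwine}
\norm{(\Gin_j\Pi_j-\Pi_jH)P_{[0,E_j]}}\le2\varepsilon_j,\qquad
\norm{(\Gout_jQ_j-Q_jH)P_{[0,E_j]}}\le2\varepsilon_j.
\end{equation}
Let $(G,Y)$ be $(\Gin_j,\Pi_j)$ or $(\Gout_j,Q_j)$. Suppose that $I\subset[0,E_j]$ is a Borel set of diameter at most $d/2$, and that $\dist(e,\spec G)\ge d$ for some $e\in I$. For a unit vector $u\in\Ran P_I$, the vector $(H-e)u$ lies in $\Ran P_I$ and has norm at most $d/2$. Hence
\[
d\norm{Yu}\le\norm{(G-e)Yu}\le\norm{Y(H-e)u}+2\varepsilon_j\le\tfrac d2\norm{YP_I}+2\varepsilon_j.
\]
Taking the supremum over $u$, we find
\begin{equation}\label{nonres}
\norm{YP_I}\le4\varepsilon_j/d.
\end{equation}

Now let $d_j=\Lambda^{-15j}$. Since $E_j\le C\Lambda^{2j}$, we can divide $[0,E_j]$ into at most $C\Lambda^{17j}$ disjoint intervals $I$ of length at most $d_j/2$. By Lemma \ref{sep}, on each of them \eqref{nonres} holds with $d=d_j$ for at least one of the two choices of $Y$. If $F$ is as in the theorem, then $FP_I=P_IFP_I$, and therefore
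\begin{equation}\label{corr}
\norm{Q_jFP_{[0,E_j]}\Pi_j}\le\sum_I\norm{Q_jP_I}\norm{\Pi_jP_I}\le C\Lambda^{32j}\varepsilon_j\le\varepsilon_j^{1/2}
\end{equation}
for all large $j$.

Given a large $r$, choose $j$ with $\Lambda^{j-1}<r\le\Lambda^j$. Put
\[
K=2C_0\Lambda^2,\qquad c_0=\min\{\delta^2,\delta/(4C_0)\},\qquad F'=FP_{[0,c_0b(r)^2]}.
\]
For every $i\ge j$ we have $F'=F'P_{[0,E_i]}$ and $\id_{\{|x|\le r\}}=\Pi_i\id_{\{|x|\le r\}}$. Moreover $Kr\ge C_0R_{j+1}$, so that
\[
\id_{\{|x|\ge Kr\}}=\id_{\{|x|\ge Kr\}}(1-\Pi_{j+1})=\id_{\{|x|\ge Kr\}}\sum_{i\ge j}Q_i,
\]
where the series converges strongly. By \eqref{corr} for $F'$, the left side of \eqref{mainest} is at most
\[
\sum_{i\ge j}\varepsilon_i^{1/2}\le\varepsilon_j^{1/4}\le\e^{-c_0rb(r)}.
\]
The remaining assertions were checked in Remark \ref{remA}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corloc}]
Suppose that a contraction $F$ commutes with $\HP\oplus\HP$. Then each of its four blocks is a contraction commuting with $\HP$, so \eqref{mainest} holds for $\HP\oplus\HP$ with an extra factor $2$. By \eqref{square} this applies to bounded functions of $\HD$. Let $P^{(r)}$ be the spectral projection onto $[0,c_0b(r)^2]$ of $\HS$, $\HP$ or $\HP\oplus\HP$, according to the choice of $T$. For $F=f(T)$ with $|f|\le1$ and for $r\ge r_0$ we obtain
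\begin{equation}\label{tail}
\norm{\id_{\{|x|\ge Kr\}}F\psi}\le2\e^{-c_0rb(r)}\norm\psi+\norm{\id_{\{|x|>r\}}\psi}+\norm{F(1-P^{(r)})\psi}.
\end{equation}

If $F=\e^{-itT}P_I(T)$, the last term vanishes for large $r$, independently of $t$. Then (ii) follows from the identity
\[
\norm{|x|^{\kappa/2}\varphi}^2=\kappa\int_0^\infty \rho^{\kappa-1}\norm{\id_{\{|x|\ge \rho\}}\varphi}^2\dd \rho.
\]
In (iii) we take $F=\e^{-itT}$. By \eqref{symbol}, a Schwartz function lies in the domain of every power of $T$. Hence all terms on the right of \eqref{tail} decay faster than any power of $r$, and the same identity applies.

For (i), note that $\id_{\{|x|\le r\}}P_I(T)$ is compact for bounded $I$. By \eqref{dl} and the RAGE theorem \cite[Chapter 5]{CFKS}, $P_I(T)\psi$ belongs to the pure point subspace whenever $\psi$ has compact support. Such vectors are dense, so the spectrum, which was found in Remark \ref{remA}, is pure point. If $u$ is a normalized eigenfunction of $H$, then \eqref{mainest} with $F=\scal{u,\cdot}u$ reads
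\[
\norm{\id_{\{|x|\ge Kr\}}u}\norm{\id_{\{|x|\le r\}}u}\le\e^{-c_0rb(r)}
\]
for large $r$. This gives the decay. It carries over to $\HD$ by \eqref{square}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corcrit}]
The statements about $[0,c_0b^2]$ are proved exactly as above. For the high energies let $\mathcal A=-\frac i2(x\cdot\nabla+\nabla\cdot x)$ and $\tilde A=(1+x\cdot\nabla)A$. Then $i[p_A,\mathcal A]=p_A+\tilde A$, and $|\tilde A|\le b$ by \eqref{virial}. Consequently
\[
\scal{u,i[\HS,\mathcal A]u}=2\norm{p_Au}^2+2\Re\scal{p_Au,\tilde Au}\ge\scal{u,(\HS-b^2)u}.
\]
The same holds for $\HP$, with $W_A$ and $\sigma\cdot\tilde A$ in place of $p_A$ and $\tilde A$. By \eqref{symbol}, the domain of $H$ is the Sobolev space $H^2$, which is invariant under dilations, and the first two commutators of $H$ with $\mathcal A$ are bounded from $H^2$ to $L^2$. Under these conditions Mourre's theorem \cite{Mo}, \cite[Chapter 4]{CFKS} gives purely absolutely continuous spectrum on every open interval $I$ on which $P_I\,i[H,\mathcal A]P_I\ge cP_I$ with $c>0$. This is the case for all bounded $I$ with $\inf I>b^2$.
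\end{proof}

\begin{proof}[Proof of Corollary \ref{corgen}]
For $A\in X_\alpha$ the operator $H$ is still essentially self-adjoint on $C_0^\infty$, so convergence in $X_\alpha$ implies strong resolvent convergence. In a complete metric space of self-adjoint operators with this property, the operators without eigenvalues in a given closed set form a $G_\delta$, and so do those without absolutely continuous spectrum in a given open set \cite[Section 1]{Si}.

If $A^\circ\in C_0^\infty$, then the corresponding $H$ has no positive eigenvalues, by Rellich's theorem and unique continuation. Next take $b(r)=(1+r)^{(1-\alpha)/2}$. By \eqref{symbol}, the potentials of Definition \ref{defA} lie in $X_\alpha$ and converge to $A^\circ$ as $j_0\to\infty$, and by Corollary \ref{corloc} they can be chosen without absolutely continuous spectrum. Thus both properties hold on dense sets. We apply Baire's theorem with the closed sets $[1/n,\infty)$ and the open set $(0,\infty)$.

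Finally, $\nabla A\to0$ at infinity. On distant balls of any fixed radius $A$ is therefore close in $C^1$ to a constant, which can be gauged away. This gives $\spec H=[0,\infty)$.
\end{proof}

\begin{remark}\upshape
The choice of $s$ is not needed to exclude absolutely continuous spectrum. Let $b\to\infty$ and let $s$ be arbitrary, for instance $s_j\equiv1$. Let $Z_j$ be the set of points of $[0,E_j]$ within distance $d=\varepsilon_j^{1/4}$ of $\spec\Gin_j$. By Lemma \ref{count}, $\sum_j|Z_j|<\infty$. Dividing $[0,E_j]\setminus Z_j$ into pieces of diameter at most $d/2$ and using \eqref{nonres}, we get
\[
\norm{P_{[0,E_j]\setminus Z_j}\psi}\le C(1+E_j)\varepsilon_j^{1/2}\norm\psi
\]
for compactly supported $\psi$ and large $j$. Hence the spectral measure of $\psi$ is carried by the null set $\limsup_jZ_j$.
\end{remark}

\section{Estimates on the eigenvalues of $\Gin_j$ and $\Gout_j$}\label{sec:ev}

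Dilations will be used to move the eigenvalues of $\Gout_j$, and this works only if they are not too close to zero. For $\HP$ that is a real issue, because strong fields can create zero modes. The following lemma shows that our shells do not. It is the reason for using the toroidal coordinate \eqref{coord}. The use of conformal covariance in the study of zero modes is familiar from \cite{ES}.

\begin{lemma}[Uniform Hardy inequality]\label{hardy}
There is an absolute constant $c_1\in(0,\frac12]$ such that, for all $\beta\in\R$ and $R>0$, the operator $W=W_A$ with $A=\beta R^{-1}a(\cdot/R)$ satisfies
\[
\norm{Wu}\ge c_1\norm{|x|^{-1}u}
\]
for every $u\in H^1(\R^3,\C^2)$ of compact support.
\end{lemma}

\begin{proof}
By scaling we may take $R=1$, and by density $u\in C_0^\infty$. No constant below depends on $\beta$.

{\bf A weighted bound}. We first show that
\begin{equation}\label{conf}
\norm{(1+|x|)^{-1}u}\le C\norm{(1+|x|)Wu}.
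\end{equation}
Curves in $\R^3$ have zero capacity, so we may assume that $u$ vanishes near the axis and near the core circle. Expand $u$ in the orthogonal terms $\varrho^{-1/2}\e^{i\theta(m-\sigma_3/2)}v(z)$, $m\in\Z+\frac12$. On the function $v$, which we regard as an element of $L^2(\{\Re z>0\},\C^2)$, the operator $W$ acts as
\[
-i\sigma_1\partial_\varrho-i\sigma_3\partial_{x_3}+\sigma_2\frac{m-\beta\phi(\tau)}{\varrho}.
\]
After a constant unitary transformation of $\C^2$ this becomes
\[
w=\begin{pmatrix}\mu&-2i\partial_z\\-2i\partial_{\bar z}&-\mu\end{pmatrix},\qquad \mu=\frac{\beta\phi(\tau)-m}{\varrho}.
\]
The map $z\mapsto\zeta$ sends the half-plane conformally onto the unit disc. Its derivative is $h^2$, where $h=\sqrt{12}/(z+6)$, and $1-|\zeta|^2=2\varrho|h|^2$. Define $\tilde v$ by $v=\operatorname{diag}(h,\bar h)\,\tilde v\circ\zeta$. Then $wv=|h|^2\operatorname{diag}(h,\bar h)\,(\tilde w\tilde v)\circ\zeta$, where
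\[
\tilde w=\begin{pmatrix}\tilde\mu&-2i\partial_\zeta\\-2i\partial_{\bar\zeta}&-\tilde\mu\end{pmatrix},\qquad
\tilde\mu=\frac{\mu}{|h|^2}=\frac{2(\beta\phi(10|\zeta|)-m)}{1-|\zeta|^2}.
\]
Since the Jacobian of $\zeta$ is $|h|^4$, we have $\norm{\tilde v}=\norm{hv}$ and $\norm{\tilde w\tilde v}=\norm{h^{-1}wv}$.

The function $\tilde\mu$ is real and radial. Write $\zeta=t\e^{i\omega}$ and expand $\tilde v$ in the terms $t^{-1/2}\e^{i\omega(n-\sigma_3/2)}f(t)$, with $n\in\Z+\frac12$ and $f\in C_0^\infty((0,1),\C^2)$. On $f$ the operator $\tilde w$ acts as
\[
\ell_n=-i\sigma_1\partial_t+\sigma_2\frac nt+\sigma_3\tilde\mu .
\]
Both $\sigma_2(-i\sigma_1\partial_t)=-\sigma_3\partial_t$ and $\sigma_2\sigma_3\tilde\mu=i\sigma_1\tilde\mu$ are skew-symmetric in $L^2(\dd t)$. Hence
\[
\Re\scal{\sigma_2f,\ell_nf}=n\int_0^1|f(t)|^2\,\frac{\dd t}{t},
\]
and so $\norm{\ell_nf}\ge\frac12\norm f$. Summing over $n$ and $m$ we obtain $\norm{h^{-1}Wu}\ge\frac12\norm{hu}$. As $|h|$ is comparable to $(1+|x|)^{-1}$, this is \eqref{conf}.

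{\bf A local bound}. Put $\rho=2C_0$. We claim that
\begin{equation}\label{local}
\norm{\id_{\{|x|<\rho\}}u}\le C\norm{Wu}.
\end{equation}
Let $g$ be a unit vector supported in $\{|x|\le\rho\}$. By \eqref{conf} and the Riesz representation theorem there is a function $v$ with $\|(1+|x|)^{-1}v\|\le C$ and
\[
\scal{g,u}=\scal{v,Wu}\qquad\text{for all }u\in C_0^\infty.
\]
In $\{|x|>\rho\}$ we have $\sigma\cdot\nabla v=0$, so $v$ is harmonic there. Consider its expansion in spherical harmonics of degree $l\ge0$. The weighted bound excludes all the terms $|x|^l$, including the constant one. The equation $\sigma\cdot\nabla v=0$ excludes the term $|x|^{-1}$. Only the powers $|x|^{-l-1}$ with $l\ge1$ remain, and for these $\int_\rho^\infty r^{-2l}\dd r\le2\int_\rho^{2\rho}r^{-2l}\dd r$. Therefore
\[
\norm{\id_{\{|x|>\rho\}}v}^2\le2\norm{\id_{\{\rho<|x|<2\rho\}}v}^2 .
\]
Thus $\norm v\le C$, and \eqref{local} follows by duality.

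{\bf Conclusion}. Let $\eta\in C^\infty(\R^3,[0,1])$ vanish for $1\le|x|\le C_0$ and equal $1$ for $|x|\le\frac12$ and for $|x|\ge\rho$. Then $\eta A=0$, and the usual Hardy inequality gives
\[
\tfrac12\norm{|x|^{-1}\eta u}\le\norm{\nabla(\eta u)}=\norm{W(\eta u)}\le\norm{Wu}+C\norm{\id_{\{|x|<\rho\}}u}.
\]
Also $\norm{|x|^{-1}(1-\eta)u}\le2\norm{\id_{\{|x|<\rho\}}u}$. We conclude by \eqref{local}.
\end{proof}

\begin{lemma}[Number and size of the eigenvalues]\label{count}
If the absolute constant $\Lambda$ is large enough, there are $C,c>0$, independent of $j$ and $s$, such that $\Gin_j$ and $\Gout_j$ each have at most $C\Lambda^{6j}$ eigenvalues in $[0,E_j+1]$, and
\begin{equation}\label{bottom}
\Gout_j\ge c\,\Lambda^{-2j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be one of the two operators, and let $\Omega$ be the region on which it acts. We have $\HP\ge\HS-\norm B_\infty$, and $\norm B_\infty$ is bounded independently of $s$. The min-max principle and the diamagnetic inequality for the heat kernel \cite{AHS} give
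\[
\operatorname{Tr}\e^{-tG}\le2\e^{t\norm B_\infty}(4\pi t)^{-3/2}|\Omega|.
\]
With $t=(E_j+1)^{-1}$ we see that there are at most $C|\Omega|(E_j+1)^{3/2}\le C\Lambda^{6j}$ eigenvalues in $[0,E_j+1]$.

For $\HS$, the bound \eqref{bottom} follows from the diamagnetic inequality and Hardy's inequality. For $\HP$, let $\vartheta$ be the continuous function that equals $0$ for $|x|\le C_0R_{j+1}$, equals $\pi/2$ for $|x|\ge R_{j+2}$, and is affine in $\ln|x|$ in between. Since $R_{j+2}/R_{j+1}\ge\Lambda/2$, we can fix $\Lambda>4C_0$ so large that $|\nabla\vartheta|\le c_1/(2|x|)$.

Let $u\in C_0^\infty(\Omega_j^{\rm out},\C^2)$. On the support of $u\cos\vartheta$ we have $A=A_{j+1}$, and on that of $u\sin\vartheta$ we have $A=A_{j+2}$. The IMS formula and Lemma \ref{hardy} yield
\[
\norm{W_Au}^2=\norm{W_A(u\cos\vartheta)}^2+\norm{W_A(u\sin\vartheta)}^2-\norm{|\nabla\vartheta|u}^2\ge\tfrac34c_1^2\norm{|x|^{-1}u}^2.
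\]
As $|x|\le2C_0\Lambda^{j+2}$ on $\Omega_j^{\rm out}$, this proves \eqref{bottom}.
\end{proof}

We equip the set of sequences $s$ with the product of the Lebesgue measures on $[1,2]$.

\begin{lemma}[Separation of the spectra]\label{sep}
For almost every $s$ there is $j_1$ such that, for both choices of $H$, all $j\ge j_1$ and all $e\in[0,E_j]$,
\[
\max\big\{\dist(e,\spec\Gin_j),\ \dist(e,\spec\Gout_j)\big\}\ge d_j=\Lambda^{-15j}.
\]
\end{lemma}

\begin{proof}
If the inequality fails, there are eigenvalues $\lambda$ of $\Gin_j$ and $\nu$ of $\Gout_j$ in $[0,E_j+1]$ with $|\lambda-\nu|<2d_j$. We estimate the measure of this event. The operator $\Gin_j$ depends only on $s_{j_0},\dots,s_j$, which we hold fixed. The operator $\Gout_j$ depends only on $s_{j+1}$ and $s_{j+2}$. Write
\[
s_{j+1}=t,\qquad s_{j+2}=qt,\qquad \dd s_{j+1}\dd s_{j+2}=t\,\dd t\,\dd q .
\]
For fixed $q\in[\frac12,2]$ the variable $t$ runs through a closed subinterval of $[1,2]$.

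The numbers $\beta_{j+1}$ and $\beta_{j+2}$ do not depend on $s$. A change of $t$ is therefore a dilation of the region $\Omega_j^{\rm out}$ together with its vector potential, and the eigenvalues of $\Gout_j$ have the form $\nu_n(t)=t^{-2}\hat\nu_n(q)$. By \eqref{bottom},
\[
-\nu_n'(t)=2\nu_n(t)/t\ge c\,\Lambda^{-2j}.
\]
So for given $\lambda$ and $n$, the set of $t$ with $|\lambda-\nu_n(t)|<2d_j$ has measure at most $C\Lambda^{2j}d_j$.

By Lemma \ref{count} there are at most $C\Lambda^{6j}$ relevant values of $\lambda$. The same lemma, applied at the largest admissible $t$, shows that at most $C\Lambda^{6j}$ of the decreasing functions $\nu_n$ enter $[0,E_j+1]$. The event thus has measure at most $C\Lambda^{14j}d_j=C\Lambda^{-j}$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\section{Exponential decay inside the shells}\label{sec:agmon}

It remains to show that $\Pi_j$ is almost conserved. The argument is an Agmon estimate in the forbidden channels, as in \cite[Section 4]{BMST}. We do not know in advance that $H$ has eigenfunctions, so we apply it to the whole range of a spectral projection.

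\begin{lemma}\label{agmon}
There is $j_2$ such that, for all $j\ge j_2$ and all $s$,
\[
\norm{(H\Pi_j-\Pi_jH)P_{[0,E_j]}}\le\varepsilon_j .
\]
\end{lemma}

\begin{proof}
We drop the index $j$ where no confusion can arise, and write $P=P_{[0,k^2]}$. On the rotation invariant set $\T_j$ the differential expression $H$ contains only the potential $A_j$, and it commutes with $J_j$. Thus $H\Gamma^\pm u=\Gamma^\pm Hu$ on $\T_j$ for $u\in\mathcal D(H)$. On $\{\tau_j<3\}$ the operator $\Pi$ acts as the identity, and on $\{\tau_j>8\}$ as zero. Consequently
\begin{equation}\label{comm}
(H\Pi-\Pi H)u=-\sum_\pm\big(2i\nabla\chi^\pm\cdot p_A+\Delta\chi^\pm\big)\Gamma^\pm u .
\end{equation}
Consider the two layers
\[
L^-=\{2<\tau_j<5\},\qquad L^+=\{6<\tau_j<9\}.
\]
We have $A=\beta\nabla\theta_j$ on $L^-$ and $A=0$ on $L^+$. In particular $B=0$ and $H=p_A^2$ on both.

{\bf Lower bound}. Recall that $-i\partial_{\theta_j}=J_j-\sigma_3/2$. On $\Ran\Gamma^-$ we have $|-i\partial_{\theta_j}-\beta|\ge(\beta-1)/2$, and on $\Ran\Gamma^+$ we have $|-i\partial_{\theta_j}|\ge(\beta-1)/2$. For large $j$, $\beta\ge2$. By \eqref{C0}, the distance to the axis is at most $2C_0\Lambda^j$ on $\T_j$. Keeping only the angular component of $p_A$, we obtain
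\begin{equation}\label{lower}
\norm{p_A\varphi}\ge\frac{\beta}{8C_0\Lambda^j}\norm\varphi=2k\norm\varphi,\qquad \varphi\in H_0^1(L^\pm,\C^2)\cap\Ran\Gamma^\pm .
\end{equation}

{\bf Upper bound}. Fix one of the two signs, and put
\[
f(x)=\exp\big(k\dist(x,\R^3\setminus L^\pm)\big)-1,\qquad n=\norm{f\Gamma^\pm P}.
\]
The function $f$ is bounded, Lipschitz and rotation invariant. It vanishes outside $L^\pm$, and $|\nabla f|\le k(f+1)$. In particular $n<\infty$.

Let $u\in\Ran P$ be a unit vector and $v=\Gamma^\pm u$. The vector $Hu$ also lies in $\Ran P$ and has norm at most $k^2$. Hence
\[
\norm{fv}\le n,\qquad\norm{f\Gamma^\pm Hu}\le k^2n,\qquad\norm{|\nabla f|v}\le k(n+1).
\]
Since $p_A^2v=\Gamma^\pm Hu$ on $L^\pm$, integration by parts gives
\begin{equation}\label{upper}
\norm{p_A(fv)}^2=\Re\scal{fv,f\Gamma^\pm Hu}+\norm{|\nabla f|v}^2\le k^2n^2+k^2(n+1)^2 .
\end{equation}

We now apply \eqref{lower} to $\varphi=fv$ and take the supremum over $u$. This yields $4n^2\le n^2+(n+1)^2$, whence $n\le2$. Inserting this in \eqref{upper}, we find
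\begin{equation}\label{weighted}
\norm{fv}\le2,\qquad\norm{f\,p_Av}\le\norm{p_A(fv)}+\norm{|\nabla f|v}\le7k .
\end{equation}

The derivatives of $\chi^-$ are supported in $\{3\le\tau_j\le4\}$, and those of $\chi^+$ in $\{7\le\tau_j\le8\}$. By \eqref{C0}, these sets have distance at least $R_j/C_0\ge\Lambda^j/C_0$ from the complements of $L^-$ and $L^+$, respectively. There we have $f\ge\varepsilon_j^{-1}-1\ge(2\varepsilon_j)^{-1}$ for large $j$. Moreover $|\nabla\chi^\pm|\le C\Lambda^{-j}$ and $|\Delta\chi^\pm|\le C\Lambda^{-2j}$. Combining \eqref{comm} and \eqref{weighted}, we arrive at
\[
\norm{(H\Pi-\Pi H)u}\le C\big(k_j\Lambda^{-j}+\Lambda^{-2j}\big)\varepsilon_j .
\]
The factor in front of $\varepsilon_j$ tends to zero by Remark \ref{remA}, which proves the lemma.
\end{proof}

\end{document}
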